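\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\Proof}{\noindent Proof: }
\newcommand{\QED}{\hfill$\Box$\medskip}

\begin{document}
\title{From twistor families to holomorphic symplectic balls in K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a K3 surface of Picard number at most $19$. For every sufficiently small $r>0$, the space of holomorphic symplectic embeddings of the ball of radius $r$ into $X$ has infinitely many connected components. On some K3 surfaces there are, for every small $r$, infinitely many components such that balls taken from two different ones always intersect. Hence volume is not the only obstruction to holomorphic symplectic packing by balls of prescribed isotopy classes. The obstructions come from pseudoholomorphic curves of genus one whose periods are small.
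\end{abstract}

\tableofcontents

\section{Introduction}

Let $B_r\subset\C^2$ be the open ball of radius $r$, and put
$$\Omega_{\rm st}=dz_1\wedge dz_2,\qquad \eta_{\rm st}=\frac i2(dz_1\wedge d\bar z_1+dz_2\wedge d\bar z_2).$$
Let $X$ be a complex surface with a nowhere vanishing holomorphic $2$-form $\Omega$. A {\bf holomorphic symplectic ball} of radius $r$ is an injective holomorphic map $\varphi:B_r\to X$ such that $\varphi^*\Omega=\Omega_{\rm st}$. These maps form a space $E(X,\Omega,r)$, which we endow with the compact-open topology. By the Darboux theorem it is non-empty for small $r$.

The simplest examples are the linear balls $B_r\to\C^2/\Gamma$ in a torus. If $\lambda,\mu\in\Gamma$ are independent, the parallelogram which they span has area at least $\pi r^2$, that is
$$|\Omega_{\rm st}(\lambda,\mu)|^2+\eta_{\rm st}(\lambda,\mu)^2\ge(\pi r^2)^2 .$$
Suppose that the period $\Omega_{\rm st}(\lambda,\mu)$ has modulus less than $\pi r^2$, and move $\Gamma$ by $SL(2,\C)$. Then $\eta_{\rm st}(\lambda,\mu)$ cannot change sign as long as the ball stays embedded. This article finds an analogue of this sign for non-linear balls in K3 surfaces.

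We consider two questions.
\begin{description}
\item{(1)} Do small holomorphic symplectic balls behave like points? In particular, is $E(X,\Omega,r)$ connected when $r$ is small?
\item{(2)} Is there any restriction other than volume on packings of $X$ by holomorphic symplectic balls?
\end{description}
The second is one of the open problems in the 2014 ICM address of M.~Verbitsky \cite{V1}, where it is asked for balls of given radii. The first is the holomorphic version of a well-known question on real symplectic balls, recalled in \cite{AKP}. There is no formal obstruction in (1), because the $SL(2,\C)$-bundle of symplectic frames of $X$ is connected.

\medskip\noindent{\bf Known results}. The following all concern real symplectic forms.
\begin{itemize}
\item Spaces of symplectic balls are connected in a class of $4$-manifolds which includes rational and ruled surfaces (D.~McDuff \cite{Mc}, see also P.~Biran \cite{Bi}).
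\item Volume is the only obstruction to ball packings of tori and K3 surfaces with a K\"ahler form (J.~Latschev, D.~McDuff and F.~Schlenk \cite{LMS}, M.~Entov and M.~Verbitsky \cite{EV1}). Balls which are holomorphic and isometric for some compatible K\"ahler structure are studied in \cite{EV2}.
\item G.~Smirnov \cite{S} proved that smoothly trivial symplectic mapping class groups of blown up tori can be infinitely generated. He counts elliptic curves in two-parameter families, following an idea of P.~Kronheimer \cite{K}. This is the earlier work closest to ours.
\end{itemize}

\noindent{\bf Motivation}. Verbitsky remarks in \cite{V1} that the restrictions known for real packings seem to be trivial in the holomorphic setting, and that the real methods do not carry over. The difficulty for us is that a ball $\varphi$ may be very distorted, so that we cannot assume that $\varphi_*\eta_{\rm st}$ extends to a K\"ahler form on $X$. We extend it only as a Hermitian form. In the resulting sphere of $2$-forms, those on the equator remain closed, and this turns out to be enough.

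\medskip\noindent{\bf Main results}. We write $\rho(X)$ for the Picard number and ${\rm Vol}(X)=\frac14\int_X\Omega\wedge\bar\Omega$. The answer to question (1) is negative.

\begin{Th}\label{A}
Let $X$ be a K3 surface with $\rho(X)\le19$ and let $\Omega\ne0$ be a holomorphic $2$-form on $X$. There is $r_0>0$ such that $E(X,\Omega,r)$ has infinitely many connected components for every $0<r\le r_0$.

If the plane spanned by $[\re\Omega]$ and $[\im\Omega]$ contains no non-zero rational class, one may take $r_0=c\,{\rm Vol}(X)^{1/4}$ with a universal constant $c>0$.
\end{Th}

Only countably many K3 surfaces are excluded. Concerning question (2) we prove

\begin{Th}\label{B}
There exist a K3 surface $(X,\Omega)$ and $r_0>0$ with the following property. For every $0<r\le r_0$ there are distinct connected components $\mathcal C_1,\mathcal C_2,\ldots$ of $E(X,\Omega,r)$ such that
$$\varphi(B_r)\cap\psi(B_r)\ne\emptyset\qquad\mbox{whenever }\varphi\in\mathcal C_i,\ \psi\in\mathcal C_j,\ i\neq j .$$
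\end{Th}

\begin{Cor}
On this surface there are pairs of holomorphic symplectic balls of arbitrarily small volume which no holomorphic symplectic isotopies can make disjoint.
\end{Cor}

Thus there are restrictions other than volume once the isotopy classes of the balls are prescribed. We do not decide question (2) in Verbitsky's original form, where only the radii are prescribed. Question (1) for $\rho(X)=20$ also remains open.

In section 2 we attach a locally constant invariant to a ball, using the area estimate behind Gromov's non-squeezing theorem \cite{G}. In section 3 we distinguish values of this invariant by means of the Gromov--Witten invariants of twistor families, computed by J.~Bryan and N.~C.~Leung \cite{BL}. Section 4 contains the proofs of the theorems. As in \cite{EV1}, Ratner's theory allows us to pass from one well chosen surface to the others.

\section{Holomorphic symplectic balls in K3 surfaces}

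\subsection{Basic constructions}

From now on $X$ is a K3 surface, and homology is identified with cohomology by Poincar\'e duality. For $c\in\C^*$, composition with a complex homothety gives a homeomorphism
\begin{equation}\label{scale}
E(X,c\,\Omega,r)\simeq E(X,\Omega,|c|^{-1/2}r).
\end{equation}
We therefore normalize $\Omega$ by $[\re\Omega]^2=[\im\Omega]^2=1$. K\"ahler classes $\kappa$ will be normalized by $\kappa^2=1$.

Let $\mathcal G$ be the set of smooth Hermitian metrics $g$ on $X$ whose fundamental form $\eta_g$ satisfies
$$\eta_g^2=\tfrac12\,\Omega\wedge\bar\Omega .$$
The form $\eta_g$ need not be closed. Every Hermitian metric $h$ is conformal to a unique element $N(h)$ of $\mathcal G$. By Yau's theorem \cite{Y}, each K\"ahler class $\kappa$ contains the fundamental form of a unique K\"ahler metric $g_\kappa\in\mathcal G$, and this metric is hyperk\"ahler.

Let $g\in\mathcal G$ and let $\nu=(a,\zeta)$ belong to the unit sphere $S^2\subset\R\times\C$. We put
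$$\omega_{g,\nu}=a\,\eta_g+\re(\bar\zeta\,\Omega),\qquad \omega_{g,\nu}=g(J_{g,\nu}\,\cdot\,,\cdot\,).$$
On each tangent space the pair $(\eta_g,\Omega)$ is linearly equivalent to $(\eta_{\rm st},\Omega_{\rm st})$. Hence the $J_{g,\nu}$ are almost complex structures, and they form the sphere of imaginary units of a quaternionic structure. They are all homotopic to the complex structure of $X$, so they induce its orientation and have $c_1=0$. On a $J_{g,\nu}$-complex line we have
\begin{equation}\label{line}
\omega_{g,\nu'}=\langle\nu,\nu'\rangle\cdot(\mbox{area form of }g)\qquad\mbox{for all }\nu'\in S^2 .
\end{equation}
For K\"ahler metrics, such perturbations of a complex structure by a holomorphic $2$-form are used by J.~Lee \cite{L}.

\begin{Def}
An {\bf equatorial curve} of $g\in\mathcal G$, of phase $\zeta\in S^1$, is a non-constant $J_{g,(0,\zeta)}$-holomorphic map from a compact connected Riemann surface to $X$.
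\end{Def}

The form $\omega_{g,(0,\zeta)}=\re(\bar\zeta\Omega)$ is symplectic and does not depend on $g$. By (\ref{line}), an equatorial curve of phase $\zeta$ and class $A$ satisfies
\begin{equation}\label{period}
[\Omega]\cdot A=\zeta\cdot{\rm area}_g .
\end{equation}

\subsection{Metrics adapted to a ball}

Let $g_{\rm st}$ be the Euclidean metric of $\C^2$. For $r>0$ we put
$$\epsilon(r)=\frac{\pi r^2}{64}.$$

\begin{Def}
A metric $g\in\mathcal G$ is {\bf adapted} to $\varphi\in E(X,\Omega,r)$ if
$$\tfrac12\,g_{\rm st}<\varphi^*g<2\,g_{\rm st}\qquad\mbox{on }\bar B_{r/2}.$$
\end{Def}

\begin{Lem}\label{adapted}
1) Every ball has an adapted metric. Two balls with disjoint images have a common adapted metric.\\
2) If $g$ and $g'$ are adapted to $\varphi$, so is $N((1-t)g+tg')$ for $0\le t\le1$.
\end{Lem}

\Proof 1) A partition of unity gives a Hermitian metric $h$ which equals $\varphi_*g_{\rm st}$ near $\varphi(\bar B_{r/2})$. Since $\varphi^*\Omega=\Omega_{\rm st}$, we have $N(h)=h$ there. The same construction applies to two disjoint balls.

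2) For $g\in\mathcal G$, the two eigenvalues of the Hermitian form $\varphi^*g$ with respect to $g_{\rm st}$ have product $1$. So $g$ is adapted if and only if $\lambda_{\max}<4\lambda_{\min}$ on $\bar B_{r/2}$. This condition is conformally invariant. It is also convex, since $\lambda_{\max}$ is a convex function of the form and $\lambda_{\min}$ is a concave one. \QED

\begin{Lem}\label{mono}
Let $g$ be adapted to $\varphi\in E(X,\Omega,r)$. An equatorial curve of $g$ which meets $\varphi(B_{r/4})$ has area at least $\epsilon(r)$.
\end{Lem}

\Proof Let $u:C\to X$ be the curve, let $\zeta$ be its phase, and suppose that it passes through $\varphi(z_0)$ with $|z_0|<r/4$. Put $f=\varphi^{-1}\circ u$ where this is defined. For $0<s\le r/4$ the set $C_s=\{|f-z_0|\le s\}$ is compact, and for almost every $s$ it is a surface with boundary. Let $\alpha(s)>0$ be the $g$-area of $u|_{C_s}$ and let $\ell(s)$ be the Euclidean length of $f|_{\partial C_s}$.

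The form $\re(\bar\zeta\Omega_{\rm st})$ is the standard symplectic form in suitable orthonormal coordinates. Stokes' formula and the isoperimetric inequality for the symplectic action of a loop \cite[\S4.4]{MS}, applied to each boundary component, give
$$\alpha(s)=\int_{C_s}f^*\re(\bar\zeta\Omega_{\rm st})\le\frac{\ell(s)^2}{4\pi}.$$
Since $\varphi^*g\ge\frac12g_{\rm st}$, the coarea formula gives $\alpha'(s)\ge\ell(s)/2$ almost everywhere. Hence the non-decreasing function $\sqrt\alpha$ has derivative at least $\sqrt\pi/2$ almost everywhere, and $\alpha(r/4)\ge\pi r^2/64$. \QED

Let $\mathcal A_r\subset\mathcal G\times X$ be the set of pairs $(g,p)$ such that no equatorial curve of $g$ of area less than $\epsilon(r)$ passes through $p$. We call two elements of $\mathcal A_r$ {\bf equivalent} if they are joined by a piecewise smooth path contained in $\mathcal A_r$.

\begin{Prop}\label{inv}
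Let $\varphi\in E(X,\Omega,r)$. The pairs $(g,p)$ with $g$ adapted to $\varphi$ and $p\in\varphi(B_{r/4})$ belong to $\mathcal A_r$, and they lie in a single equivalence class $I(\varphi)$. The map $I$ is locally constant on $E(X,\Omega,r)$.
\end{Prop}

\Proof The first assertion follows from lemmas \ref{adapted} and \ref{mono}. Let $g$ be adapted to $\varphi$. If $\psi$ is close to $\varphi$, the Cauchy estimates show that it is $C^1$-close to $\varphi$ on $\bar B_{r/2}$. Then $g$ is adapted to $\psi$ and $\psi(0)\in\varphi(B_{r/4})$. The pair $(g,\psi(0))$ represents both $I(\varphi)$ and $I(\psi)$. \QED

\subsection{Families of marked surfaces}

Let $\Lambda=U^{\oplus3}\oplus E_8(-1)^{\oplus2}$, where $U$ is the hyperbolic plane. A {\bf root} is an element of $\Lambda$ of square $-2$, and a {\bf marking} of $X$ is an isometry $H^2(X,\Z)\simeq\Lambda$.

By a {\bf triple} we mean three pairwise orthogonal vectors $(x,v,\kappa)$ of square $1$ in $\Lambda_\R$. It is {\bf regular} if no root is orthogonal to all three vectors. The orthogonal complement of a triple is negative definite, so only finitely many roots are orthogonal to some member of a given compact set of triples. Hence regularity is an open condition. The {\bf period} of a marked surface $(X,\Omega)$ with a K\"ahler class $\kappa$ is the triple $([\re\Omega],[\im\Omega],\kappa)$.

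We use the following classical results \cite[Ch.~VIII]{BHPV}.
\begin{description}
\item{(T1)} Every regular triple is the period of a marked K3 surface with a K\"ahler class.
\item{(T2)} The K\"ahler cone is a connected component of the set of real $(1,1)$-classes of positive square which are orthogonal to no root of type $(1,1)$.
\item{(T3)} K3 surfaces with Hodge isometric second cohomology are isomorphic. A Hodge isometry which sends a K\"ahler class to a K\"ahler class is induced by an isomorphism.
\end{description}

\begin{Lem}\label{uniform}
Every regular triple $\tau_*$ has an open neighbourhood $\mathcal U$ for which there is $r_0>0$ with the following property. If the period of $(X,\Omega,\kappa)$ belongs to $\mathcal U$ for some marking, then for every $r\le r_0$ the metric $g_\kappa$ is adapted to some $\varphi\in E(X,\Omega,r)$.
\end{Lem}

\Proof Realize $\tau_*$ by (T1) and take the Kuranishi family of this surface. By the local Torelli theorem and the openness of the K\"ahler condition, every triple $\tau$ near $\tau_*$ is the period of a member $(X_\tau,\Omega_\tau,\kappa_\tau)$ of the family, which depends smoothly on $\tau$. The metrics $g_{\kappa_\tau}$ depend continuously on $\tau$, by the implicit function theorem for the Monge--Amp\`ere equation.

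Choose fibrewise holomorphic coordinates $(w_1,w_2)$ near a point of the central fibre, and write $\Omega_\tau=h_\tau\,dw_1\wedge dw_2$. The functions
$$z_1=\int_0^{w_1}h_\tau(\xi,w_2)\,d\xi,\qquad z_2=w_2$$
are coordinates near the origin in which $\Omega_\tau=\Omega_{\rm st}$. After a fixed change of these coordinates in $SL(2,\C)$, the metric of the central fibre equals $g_{\rm st}$ at the origin. If $r_0$ and $\mathcal U$ are small, the inverse charts $\varphi_\tau$ are defined on $B_{r_0}$ for $\tau\in\mathcal U$, and they satisfy $\frac12g_{\rm st}<\varphi_\tau^*g_{\kappa_\tau}<2g_{\rm st}$ there. We restrict them to $B_r$. Finally, by (T3), any $(X,\Omega,\kappa)$ with period $\tau$ is isomorphic to $(X_\tau,\Omega_\tau,\kappa_\tau)$. \QED

\section{Curves of genus one and walls in the K\"ahler cone}

\subsection{Deformations of the twistor family}

The {\bf twistor family} of a K\"ahler class $\kappa$ is the family of symplectic forms $(\omega_{g_\kappa,\nu})_{\nu\in S^2}$.

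\begin{Th}[Bryan--Leung \cite{BL}]\label{BLth}
Let $(\omega_b)_{b\in S^2}$ be a smooth family of symplectic forms on $X$ which is homotopic, through such families, to a twistor family. Let $(J_b)$ be a smooth family of compatible almost complex structures. Let $T\in H^2(X,\Z)$ be primitive with $T^2=0$, and let $p\in X$. Then for some $b$ there is a $J_b$-holomorphic stable map of genus one and class $T$ whose image contains $p$.
\end{Th}

Indeed, the family Gromov--Witten invariant which counts these maps depends only on the homotopy class of $(\omega_b)$ \cite[\S2]{BL}, and it vanishes if there is no such map. For a twistor family it is the number $N_1(0)$ of \cite[\S3]{BL}, which equals $1$ by \cite[Theorem 1.1]{BL}.

\begin{Prop}\label{cross}
Let $T$ be a primitive class with $T^2=0$, and let $\kappa_0,\kappa_1$ be K\"ahler classes such that
$$\kappa_0\cdot T<0<\kappa_1\cdot T.$$
Let $(g_t,p_t)_{0\le t\le1}$ be a piecewise smooth path in $\mathcal G\times X$ with $g_0=g_{\kappa_0}$ and $g_1=g_{\kappa_1}$. Then there are $t\in[0,1]$, $\zeta\in S^1$ and a $J_{g_t,(0,\zeta)}$-holomorphic stable map of class $T$ whose image contains $p_t$. For this value of $t$, an equatorial curve of $g_t$ of area at most $|[\Omega]\cdot T|$ passes through $p_t$.
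\end{Prop}

\Proof After a change of parameter the path is smooth.

1) We join the northern hemisphere of $g_0$ to the southern hemisphere of $g_1$ by the cylinder of equators of the $g_t$. More precisely, choose smooth maps $\nu=(a,\zeta):S^2\to S^2$ and $t:S^2\to[0,1]$ such that $\nu$ has degree one and
$$t(b)=0\ \mbox{ if }a(b)>0,\qquad t(b)=1\ \mbox{ if }a(b)<0 .$$
It suffices that $\nu$ collapses a band onto the equator and that $t$ varies only inside this band. Put
$$\omega_b=\omega_{g_{t(b)},\nu(b)},\qquad J_b=J_{g_{t(b)},\nu(b)}.$$
Each $\omega_b$ is closed, because $g_{t(b)}$ is K\"ahler whenever $a(b)\ne0$.

2) For $0\le s\le1$ consider
$$\omega_b^s=a(b)\bigl((1-s)\eta_{g_{t(b)}}+s\,\eta_{g_0}\bigr)+\re\bigl(\overline{\zeta(b)}\,\Omega\bigr).$$
These forms are closed for the same reason. They are non-degenerate, since for any positive $(1,1)$-form $\eta$
$$\bigl(a\eta+\re(\bar\zeta\Omega)\bigr)^2=a^2\eta^2+\tfrac12|\zeta|^2\,\Omega\wedge\bar\Omega>0 .$$
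For $s=1$ we get the twistor family of $\kappa_0$ composed with $\nu$, and $\nu$ is homotopic to the identity. So $(\omega_b)$ is homotopic to a twistor family.

3) Let $(F_t)$ be a smooth isotopy of $X$ with $F_0={\rm id}$ and $F_t(p_0)=p_t$. The family $(F_{t(b)}^*\omega_b)$ is homotopic to $(\omega_b)$ through the families $(F_{st(b)}^*\omega_b)$. Apply theorem \ref{BLth} to it, with the structures $F_{t(b)}^*J_b$ and the point $p_0$. We obtain $b$ and a $J_b$-holomorphic stable map of class $T$ through $p_{t(b)}$.

4) If $a(b)>0$, then $t(b)=0$, and (\ref{line}) gives $\kappa_0\cdot T=a(b)\cdot{\rm area}>0$. If $a(b)<0$, we get $\kappa_1\cdot T<0$ in the same way. Both contradict the hypothesis, so $a(b)=0$.

The stable map is connected and non-constant, so $p_{t(b)}$ lies on the image of a non-constant component. By (\ref{period}) the total area is $|[\Omega]\cdot T|$. \QED

\subsection{Balls on opposite sides of a wall}

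\begin{Def}
An {\bf $r$-wall} from a K\"ahler class $\kappa_0$ to a K\"ahler class $\kappa_1$ is a primitive class $T\in H^2(X,\Z)$ such that
$$T^2=0,\qquad|[\Omega]\cdot T|<\epsilon(r),\qquad\kappa_0\cdot T<0<\kappa_1\cdot T .$$
\end{Def}

\begin{Prop}\label{one}
Let $\varphi_0,\varphi_1\in E(X,\Omega,r)$, and suppose that $g_{\kappa_i}$ is adapted to $\varphi_i$ for $i=0,1$. If there is an $r$-wall from $\kappa_0$ to $\kappa_1$, then $\varphi_0$ and $\varphi_1$ lie in different connected components of $E(X,\Omega,r)$.
\end{Prop}

\Proof Otherwise $I(\varphi_0)=I(\varphi_1)$ by proposition \ref{inv}. Hence a path in $\mathcal A_r$ joins $(g_{\kappa_0},\varphi_0(0))$ to $(g_{\kappa_1},\varphi_1(0))$. Since $|[\Omega]\cdot T|<\epsilon(r)$, this contradicts proposition \ref{cross}. \QED

\subsection{Balls on opposite sides of two walls}

\begin{Prop}\label{two}
Let $\varphi_0,\varphi_1\in E(X,\Omega,r)$, and suppose that $g_{\kappa_i}$ is adapted to $\varphi_i$ for $i=0,1$. Suppose moreover that
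\begin{description}
\item{a)} no root is orthogonal to $[\im\Omega]$,
\item{b)} there are $r$-walls $T,T'$ from $\kappa_0$ to $\kappa_1$ such that $[\Omega]\cdot T$ and $[\Omega]\cdot T'$ are real and positive, and $T\cdot T'<0$.
\end{description}
Then every ball in the connected component of $\varphi_0$ meets every ball in the connected component of $\varphi_1$.
\end{Prop}

\Proof Suppose that $\psi_0$ and $\psi_1$ lie in these components and have disjoint images. By lemma \ref{adapted} there is a metric $g$ adapted to both. Using proposition \ref{inv}, we form a path in $\mathcal G\times X$ with three parts:
\begin{itemize}
\item a path in $\mathcal A_r$ from $(g_{\kappa_0},\varphi_0(0))$ to $(g,\psi_0(0))$,
\item a path from $(g,\psi_0(0))$ to $(g,\psi_1(0))$ along which the metric is constant,
\item a path in $\mathcal A_r$ from $(g,\psi_1(0))$ to $(g_{\kappa_1},\varphi_1(0))$.
\end{itemize}
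Apply proposition \ref{cross} to $T$. The resulting stable map can only occur on the second part. By (\ref{period}) and b) its phase is $1$, so it is holomorphic for $J=J_{g,(0,1)}$. The same argument applies to $T'$ and gives the same $J$. We can therefore write
$$T=\sum_km_kA_k,\qquad T'=\sum_lm'_lA'_l,\qquad m_k,m'_l>0,$$
where the $A_k$ and $A'_l$ are classes of simple $J$-holomorphic curves.

Let $A$ be one of these classes. Since $c_1=0$, the adjunction inequality \cite[\S2.6]{MS} gives $A^2\ge-2$. By (\ref{period}) we have $[\im\Omega]\cdot A=0$, so $A$ is not a root by a). As the lattice is even, $A^2\ge0$. Two simple curves with the same image thus have non-negative intersection number. The same holds for curves with distinct images, by positivity of intersections \cite[\S2.6]{MS}. Hence $T\cdot T'\ge0$, contrary to b). \QED

\section{The components of the space of balls}

\subsection{A geodesic which crosses infinitely many walls}

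It remains to find many K\"ahler classes which are separated by walls and whose metrics are adapted to balls of one and the same radius.

\begin{Def}
A vector $v\in\Lambda_\R$ with $v^2=1$ is {\bf admissible} if the lattice $M=v^\perp\cap\Lambda$ is non-degenerate of signature $(2,k)$ with $k\ge3$.
\end{Def}

\begin{Ex}\label{ex}
{\rm 1) If $v^2=1$ and $v$ is proportional to a vector of $\Lambda$, then $v$ is admissible with $k=19$.

2) Choose a primitive vector of square $4$ in each of the first two summands $U$ of $\Lambda$, and a primitive vector of square $-4$ in each of the other three summands. These five vectors span a primitive sublattice
$$M\simeq\langle4\rangle^{\oplus2}\oplus\langle-4\rangle^{\oplus3},$$
which contains no root. The space $M_\R^\perp$ has signature $(1,16)$, and each $\lambda\in\Lambda\setminus M$ defines a non-zero linear form on it. Choose $v\in M_\R^\perp$ with $v^2=1$ outside the kernels of these countably many forms. Then $v^\perp\cap\Lambda=M$. So $v$ is admissible and is orthogonal to no root.}
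\end{Ex}

The proof of the next statement uses only the lattice, and is given in the appendix.

\begin{Prop}\label{geod}
Let $v$ be admissible and $M=v^\perp\cap\Lambda$. There are $x\in M_\R$ and a continuous path $(\kappa_t)_{t\in\R}$ in $M_\R$ such that all the $(x,v,\kappa_t)$ are regular triples and the following holds.

For every neighbourhood $\mathcal U$ of $(x,v,\kappa_0)$ and every $\epsilon>0$, there are times $t_1<t_2<\cdots$, isometries $\gamma_i\in O(\Lambda)$ and primitive isotropic vectors $T_i,T'_i\in M$ such that, for all $i$,
\begin{description}
\item{i)} $\gamma_i(x,v,\kappa_{t_i})\in\mathcal U$,
\item{ii)} $0<x\cdot T_i<\epsilon$, \ $0<x\cdot T'_i<\epsilon$ \ and \ $T_i\cdot T'_i<0$,
\item{iii)} $\kappa_t\cdot T_i$ and $\kappa_t\cdot T'_i$ are negative for $t\le t_i$ and positive for $t\ge t_{i+1}$.
\end{description}
\end{Prop}

Since $M$ is a primitive sublattice, the $T_i$ and $T'_i$ are also primitive in $\Lambda$.

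\subsection{Surfaces with $\rho\le19$}

Let $\mathcal D=\{[\sigma]\in\mathbb P(\Lambda_\C)\mid\sigma^2=0,\ \sigma\cdot\bar\sigma>0\}$ be the period domain. The following consequence of Ratner's theorem is due to M.~Verbitsky (\cite{V2} and its erratum; see also \cite[\S3]{BaL}).

\begin{Th}\label{ratner}
Let $[\sigma]\in\mathcal D$ and let $P$ be the plane spanned by $\re\sigma$ and $\im\sigma$.
\begin{description}
\item{a)} If $P\cap\Lambda=0$, the orbit $O(\Lambda)\cdot[\sigma]$ is dense in $\mathcal D$.
\item{b)} If $P\cap\Lambda$ has rank one and $v$ is a vector of square $1$ on the line which it spans, the closure of the orbit contains $[x+iv]$ for every $x\in v^\perp$ with $x^2=1$.
\end{description}
\end{Th}

\noindent{\bf Proof of theorem \ref{A}}: Normalize $\Omega$, choose a marking, and put $\sigma=[\Omega]$. If $P\cap\Lambda$ had rank two, then $P^\perp$ would be rational and $\rho(X)$ would be $20$. So we are in case a) or b) of theorem \ref{ratner}. In case b) we take the vector $v$ given there. In case a) we fix, independently of $X$, a vector $v$ as in example \ref{ex}.1). In both cases $v$ is admissible.

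Let $x$ and $(\kappa_t)$ be given by proposition \ref{geod}. Let $\mathcal U$ and $r_0$ be given by lemma \ref{uniform} for the triple $(x,v,\kappa_0)$. Fix $r\le r_0$ and take $t_i,\gamma_i,T_i$ as in proposition \ref{geod} with $\epsilon=\epsilon(r)$. Fix also an integer $n\ge2$.

1) By theorem \ref{ratner} there are vectors
$$x'+iv'=e^{i\theta}\gamma(\sigma),\qquad\theta\in\R,\quad\gamma\in O(\Lambda),$$
arbitrarily close to $x+iv$. For $t_1\le t\le t_n$, let $\kappa'_t$ be the orthogonal projection of $\kappa_t$ to $\langle x',v'\rangle^\perp$, normalized to have square $1$. If $x'+iv'$ is close enough to $x+iv$, then
\begin{itemize}
\item $(x',v',\kappa'_t)$ is a regular triple for all $t\in[t_1,t_n]$,
\item $\gamma_i(x',v',\kappa'_{t_i})\in\mathcal U$ for $i\le n$,
\item $|(x'+iv')\cdot T_i|<\epsilon(r)$ and $\kappa'_{t_i}\cdot T_i<0<\kappa'_{t_j}\cdot T_i$ for $i<j\le n$.
\end{itemize}
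Indeed, these conditions hold for $x+iv$, and they are open because $[t_1,t_n]$ is compact.

2) By (T1) there is a marked surface $(X',\Omega')$ with $[\Omega']=x'+iv'$ on which $\kappa'_{t_1}$ is a K\"ahler class. By (T2) all the $\kappa'_t$ are K\"ahler classes of $X'$. We apply lemma \ref{uniform} after composing the marking with $\gamma_i$. This gives $\varphi_i\in E(X',\Omega',r)$ to which the hyperk\"ahler metric of class $\kappa'_{t_i}$ is adapted. For $i<j$ the class $T_i$ is an $r$-wall from $\kappa'_{t_i}$ to $\kappa'_{t_j}$. By proposition \ref{one}, the balls $\varphi_1,\ldots,\varphi_n$ lie in $n$ different components.

3) By (T3) the surface $X'$ is isomorphic to $X$. Under an isomorphism $\Omega'$ becomes $c\,\Omega$, and $|c|=1$ because both forms are normalized. By (\ref{scale}), the space $E(X,\Omega,r)$ has at least $n$ components. As $n$ is arbitrary, it has infinitely many.

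In case a) the number $r_0$ does not depend on the normalized pair $(X,\Omega)$. The last assertion of the theorem then follows from (\ref{scale}). \QED

\subsection{Surfaces with balls which cannot be separated}

\noindent{\bf Proof of theorem \ref{B}}: Let $v$ be as in example \ref{ex}.2), and let $x$ and $(\kappa_t)$ be given by proposition \ref{geod}. By (T1) and (T2) there is a marked surface $(X,\Omega)$ with $[\Omega]=x+iv$ on which all the $\kappa_t$ are K\"ahler classes. Let $\mathcal U$ and $r_0$ be given by lemma \ref{uniform} for $(x,v,\kappa_0)$.

Fix $r\le r_0$ and apply proposition \ref{geod} with $\epsilon=\epsilon(r)$. By i) and lemma \ref{uniform}, the hyperk\"ahler metric of class $\kappa_{t_i}$ is adapted to some $\varphi_i\in E(X,\Omega,r)$. Let $\mathcal C_i$ be the component of $\varphi_i$.

Let $i<j$. Since $v$ is orthogonal to $M$, we have $[\Omega]\cdot T_i=x\cdot T_i$ and $[\Omega]\cdot T'_i=x\cdot T'_i$. By ii) and iii), the classes $T_i$ and $T'_i$ are $r$-walls from $\kappa_{t_i}$ to $\kappa_{t_j}$, and they satisfy condition b) of proposition \ref{two}. Condition a) holds by the choice of $v$. Hence $\mathcal C_i\ne\mathcal C_j$ by proposition \ref{one}, and every ball of $\mathcal C_i$ meets every ball of $\mathcal C_j$ by proposition \ref{two}. \QED

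\section{Appendix: proof of proposition \ref{geod}}

\subsection{The flow on frames}

Let $\mathcal F$ be the set of frames $(x,\kappa,u)$ of pairwise orthogonal vectors of $M_\R$ such that $x^2=\kappa^2=1$ and $u^2=-1$. It has two connected components, distinguished by the orientation of the positive plane $(x,\kappa)$. We fix one of them, $\mathcal F^+$. The group $G=SO(M_\R)^\circ\simeq SO(2,k)^\circ$ is simple because $k\ge3$, and it acts transitively on $\mathcal F^+$ with compact stabilizers. Consider the flow
$$(x,\kappa,u)\longmapsto(x,\kappa_t,u_t),\qquad\kappa_t=\kappa\cosh t+u\sinh t,\quad u_t=\kappa\sinh t+u\cosh t .$$
It is induced by right multiplication by a non-compact one-parameter subgroup of $G$.

Let $\Gamma_M$ be the group of elements of $G\cap O(M)$ which act trivially on the discriminant group $M^\vee/M$. It has finite index in $O(M)$, so it is a lattice in $G$ \cite{BH}. Its elements extend to isometries of $\Lambda$ which are the identity on $M^\perp$, and these extensions fix $v$.

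By Moore's theorem \cite{Mo}, a non-compact one-parameter subgroup of $G$ acts ergodically on $\Gamma_M\backslash G$. Apply the ergodic theorem to a countable basis of open sets. It follows that almost every frame in $\mathcal F^+$ has the following property.
\begin{description}
\item{$(\ast)$} For every non-empty open set $\mathcal O\subset\mathcal F^+$, there are arbitrarily large $t$ such that $(x,\kappa_t,u_t)\in\Gamma_M\cdot\mathcal O$.
\end{description}
For almost every frame it is also true that $x$ is orthogonal to no non-zero vector of $M$. We fix a frame $(x,\kappa,u)$ with both properties. No non-zero vector of $\Lambda$ is orthogonal to both $x$ and $v$, so all the triples $(x,v,\kappa_t)$ are regular.

\subsection{An open set of frames which cross two walls}

For $\epsilon>0$, let $\mathcal O_\epsilon$ be the set of $(y,\xi,w)\in\mathcal F^+$ for which there are primitive isotropic vectors $T,T'\in M$ with $T\cdot T'<0$ and
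\begin{equation}\label{open}
0<y\cdot S<\epsilon,\qquad\xi\cdot S<0<(\xi+w)\cdot S\qquad\mbox{for }S=T\mbox{ and }S=T'.
\end{equation}
This set is open and invariant under $\Gamma_M$.

\begin{Lem}\label{nonempty}
The set $\mathcal O_\epsilon$ is not empty.
\end{Lem}

\Proof The lattice $M$ is indefinite of rank at least $5$. By Meyer's theorem it contains a non-zero isotropic vector, so $M\otimes\mathbb Q$ contains a hyperbolic plane. Hence there are primitive isotropic $T,T'\in M$ with $T\cdot T'=-m<0$. Their orthogonal complement in $M_\R$ has signature $(1,k-1)$, and we choose in it a vector $e$ with $e^2=1$. Put $\delta=\epsilon/2$, $\lambda=(1+2\delta^2/m)^{1/2}>1$ and
$$y=-\frac\delta m(T+T')+\lambda e,\qquad\xi=\frac{T-T'}{\sqrt{2m}},\qquad w=\frac{-\lambda(T+T')+2\delta e}{\sqrt{2m}} .$$
These vectors are pairwise orthogonal, of squares $1,1,-1$, and $y\cdot T=y\cdot T'=\delta$. The reflection in $e^\perp$ exchanges the two components of $\mathcal F$. Replacing $e$ by $-e$ if necessary, we may therefore suppose that $(y,\xi,w)\in\mathcal F^+$. Along the flow,
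$$\xi_t\cdot T=\sqrt{m/2}\,(\lambda\sinh t+\cosh t),\qquad\xi_t\cdot T'=\sqrt{m/2}\,(\lambda\sinh t-\cosh t).$$
Since $\lambda>1$, both are negative for $t\ll0$. Moreover $\xi_t+w_t=e^t(\xi+w)$, and the products of $\xi+w$ with $T$ and $T'$ are $\sqrt{m/2}\,(\lambda\pm1)>0$. So $(y,\xi_t,w_t)\in\mathcal O_\epsilon$ for $t\ll0$. \QED

\subsection{Choice of the times}

Let $\mathcal U$ and $\epsilon$ be given. The frames $(y,\xi,w)$ such that $(y,v,\xi)\in\mathcal U$ form a neighbourhood of $(x,\kappa,u)$. Since $\Gamma_M$ fixes $v$, property $(\ast)$ shows that condition i) can be satisfied at arbitrarily large times. Let $t_1$ be such a time.

Suppose that $t_i$ has been chosen. By $(\ast)$ and lemma \ref{nonempty} there is $s>t_i$ such that $(x,\kappa_s,u_s)\in\mathcal O_\epsilon$. Let $T_i,T'_i$ be vectors as in (\ref{open}) for this frame. They satisfy ii). For $S=T_i$ or $S=T'_i$ we have
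$$\kappa_t\cdot S=\alpha\,e^{t-s}+\beta\,e^{s-t},\qquad2\alpha=(\kappa_s+u_s)\cdot S>0,\qquad\alpha+\beta=\kappa_s\cdot S<0 .$$
Hence $\beta<0$. The function $t\mapsto\kappa_t\cdot S$ is therefore increasing, is negative for $t\le s$, and tends to $+\infty$. We choose $t_{i+1}>s$ satisfying i), and so large that both functions are positive at $t_{i+1}$. Then iii) holds, which completes the proof of proposition \ref{geod}. \QED

\end{document}
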